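\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\g}{{\mathfrak g}}
\newcommand{\h}{{\mathfrak h}}
\newcommand{\m}{{\mathfrak m}}
\newcommand{\frt}{{\mathfrak t}}
\newcommand{\frs}{{\mathfrak s}}
\newcommand{\so}{{\mathfrak{so}}}
\newcommand{\spl}{{\mathfrak{sl}}}
\newcommand{\frsp}{{\mathfrak{sp}}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cQ}{{\mathcal Q}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\la}{\lambda}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Der}{Der}

\begin{document}

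\title[Lie-Yamaguti algebras and a Casimir identity]{Irreducible Lie-Yamaguti algebras of generic type through a Casimir identity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The irreducible Lie-Yamaguti algebras of generic type correspond to the pairs $\h\subset\g$ of simple Lie algebras for which $\g/\h$ is an irreducible $\h$-module. Benito, Elduque and Mart\'{\i}n-Herce determined them by means of the classifications of several kinds of pairs and triple systems, and of Dynkin's list of maximal subalgebras of the exceptional Lie algebras.

This paper gives a short proof which needs none of these classifications. Apart from a few small cases, one long root element of $\g$ determines the Casimir operator of $\h$ on $\g$. One matrix entry of the resulting identity settles the classical cases, and its trace settles the exceptional ones.
\end{abstract}

\maketitle

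\section{Introduction}

A homogeneous space $G/H$ is reductive if the Lie algebra of $G$ splits as $\g=\h\oplus\m$, with $\m$ invariant under $H$. Nomizu \cite{Nom} showed that the torsion and the curvature of its canonical connection are given, up to sign, by the products
\begin{equation}\label{eq:products}
x\cdot y=[x,y]_\m,\qquad [x,y,z]=\bigl[[x,y]_\h,z\bigr]\qquad(x,y,z\in\m),
\end{equation}
where subscripts denote components. Yamaguti \cite{Yam} characterized these products by identities, and the resulting systems were given their present name in \cite{KW}. We use the following equivalent description.

\begin{definition}
A \emph{Lie-Yamaguti algebra} (\emph{LY-algebra}) is a vector space $\m$ with the products \eqref{eq:products} coming from a Lie algebra $\g=\h\oplus\m$, where $\h$ is a subalgebra and $[\h,\m]\subseteq\m$. One may always take for $\h$ the span $D(\m,\m)$ of the maps $[x,y,\cdot\,]$, and then $\g=\g(\m)$ is the \emph{standard enveloping Lie algebra}. The LY-algebra is \emph{irreducible} if $\m$ is an irreducible $D(\m,\m)$-module.
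\end{definition}

In \cite{BEM09} the irreducible LY-algebras are divided into three disjoint types: adjoint, non-simple and generic. The generic type is the one in which
\begin{equation}\label{eq:generic}
\begin{array}{l}
\text{$\g$ and $\h$ are simple, and}\\
\text{$\m$ is an irreducible $\h$-module other than the adjoint module.}
\end{array}
\end{equation}
We call $(\g,\h)$ a \emph{generic pair} if \eqref{eq:generic} holds. In this situation $\h$ is a maximal subalgebra, and $\m$ is its only invariant complement, so $\m=\h^\perp$. Also, $\h$ acts faithfully on $\m$, and the ideal $\m+[\m,\m]$ is all of $\g$. Thus $\g=\g(\m)$, and the isomorphism classes of LY-algebras of generic type correspond bijectively to those of generic pairs.

Our purpose is to give a direct proof of the classification of Benito, Elduque and Mart\'{\i}n-Herce \cite[Theorems 2.2, 3.3, 4.4 and 5.1]{BEM11}.

\begin{theorem}\label{th:main}
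Up to isomorphism, the irreducible LY-algebras of generic type are the spaces $\m=\h^\perp$ attached to the pairs $(\g,\h)$ in Table~\ref{tb:final}. Each entry gives exactly one LY-algebra, and different entries give nonisomorphic ones.
\end{theorem}

The compact counterpart of this theorem belongs to the classification of isotropy irreducible spaces by Manturov \cite{Man}, Wolf \cite{Wolf} and Kr\"amer \cite{Kra}. For classical $\g$, Wang and Ziller \cite{WZ} and Heintze and Ziller \cite{HZ} explained the list conceptually in terms of symmetric spaces; see also \cite{MS}. The idea of restricting a highest weight by means of Casimir operators on a tensor square comes from that line of work. The proof in \cite{BEM11} uses the classifications of Jordan and anti-Jordan pairs and of Lie, anti-Lie, orthogonal and symplectic triple systems. For exceptional $\g$ it relies, as Wolf's does, on Dynkin's classification of maximal subalgebras \cite{Dyn}.

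Here all four cases are deduced from the identity \eqref{eq:casimir} below. The identity itself is familiar in another setting: it is the criterion of Adamovi\'c and Per\v{s}e \cite{AP} for a conformal embedding at level one. Its trace is the equality of central charges used in \cite{SW,BB}. It is observed in \cite[Section 2]{AKMPP} that a scalar Casimir operator on $\m$ yields this criterion at \emph{some} level. The point of Lemma~\ref{le:casimir}, which we have not met elsewhere in this form, is that the level can be found in advance, in a few lines. The position of the long root elements relative to $\m$ has been studied for other purposes by Panyushev \cite{Pan} and Kwon \cite{Kwon}.

The tools are the basic representation theory of simple Lie algebras, the root system data in \cite{Bou}, and the existence of the standard examples, that is, Cartan's symmetric pairs and the nonassociative systems used to name the answers. Three finite computations remain: reading off the table \eqref{eq:b}, discarding twelve of eighteen exceptional candidates and, for the converse, applying Weyl's dimension formula.

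Section~2 contains the identity and the lemmas common to all cases. Sections 3, 4, 5 and 6 deal with the special linear, orthogonal, symplectic and exceptional cases. The Appendix is a complement. It proves the existence and uniqueness of the three nonsymmetric exceptional pairs, so that Dynkin's tables are not needed for this either. The Epilogue collects the results.

Throughout, \emph{vector spaces are finite dimensional over an algebraically closed field $k$ of characteristic zero}. Simple roots are numbered as in \cite{Bou}, and we take $n\geq2$ for $B_n$, $n\geq3$ for $C_n$ and $n\geq 4$ for $D_n$. Lists of highest weights are understood up to diagram automorphisms.

\section{The Casimir identity}

Let $(\g,\h)$ be a generic pair. Fix a Cartan subalgebra $\frt$ of $\h$, with simple roots $\alpha_i$, fundamental weights $\la_i$, highest root $\theta$ and $\rho=\sum\la_i$. Write $V(\la)^*=V(\la^*)$ and $\m=V(\mu)$. Then $\mu\neq\theta$, and $\mu\ne0$ because $\h$ is not an ideal. The module $\m$ is orthogonal, so $\mu^*=\mu$.

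Let $(\,,)$ and $(\,|\,)$ be the invariant forms of $\h$ and $\g$ for which long roots have squared length $2$. On $\h$ we have $(\,|\,)=j(\,,)$, where the Dynkin index $j$ is a positive integer. Indeed, $2j=(\theta^\vee|\theta^\vee)$, and $\theta^\vee$ has integral eigenvalues on all $\g$-modules, so it lies in the coroot lattice of $\g$, which is even and positive definite.

Take bases $\{x_a\}$, $\{x^a\}$ of $\h$ which are dual for $(\,,)$. The element $\sum x_ax^a$ acts on $V(\la)$ as $c(\la)=(\la,\la+2\rho)$. Let $C=\sum\ad x_a\ad x^a\in\End(\g)$ and let $P$ be the projection of $\g$ onto $\h$, so that
\begin{equation}\label{eq:CP}
C=c(\theta)P+c(\mu)(1-P),\qquad jPx=\sum_a(x_a|x)\,x^a .
\end{equation}
We call the pair \emph{long} if $(\mu,\mu)>(\mu,\theta)$, and \emph{short} otherwise. For a long pair, $\mu\not\leq\theta$ in the usual order of weights.

\begin{lemma}\label{le:casimir}
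For a long pair, $c(\mu)=c(\theta)+2j$. Equivalently,
\begin{equation}\label{eq:casimir}
C+2jP=c(\mu)\,\mathrm{id}_\g .
\end{equation}
\end{lemma}

\begin{proof}
Let $x$ be a long root element of $\g$, that is, a root vector for a long root relative to some Cartan subalgebra. Then $(x|x)=0$ and $[x,[x,y]]=-2(x|y)x$ for all $y\in\g$. Hence
\[
(Cx|x)=\sum_a\bigl(x^a\,\big|\,[x,[x,x_a]]\bigr)=-2\sum_a(x|x_a)(x^a|x)=-2j(Px|x).
\]
By \eqref{eq:CP}, we also have $(Cx|x)=(c(\theta)-c(\mu))(Px|x)$. So it is enough to find one long root element with $(Px|x)\neq0$.

Let $t\in\frt$ correspond to $\mu$ under $(\,,)$. The eigenvalues of $\ad t$ are rational. Since the pair is long, the largest one is $(\mu,\mu)$, and its eigenspace is the line $\m_\mu$. Extend $\frt$ to a Cartan subalgebra of $\g$, and choose positive roots so that $t$ is dominant. The highest root $\Theta$ of $\g$ gives the largest eigenvalue, so $\g_{\pm\Theta}=\m_{\pm\mu}$. If $e,h,f$ is the $\spl_2$-triple of $\Theta$, then $x=\exp(\ad f)e=e-h-f$ is a long root element with $Px=-Ph$. Now $Ph\in\frt$, and $(Ph|z)=\Theta(z)=\mu(z)$ for $z\in\frt$. Therefore $Ph=t/j$ and $(Px|x)=(\mu,\mu)/j\neq0$.
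\end{proof}

Let $b_i$ be the coefficient of $\alpha_i$ in $\la_i+\la_i^*$. Then
\begin{equation}\label{eq:mb}
(\la,\la+\la^*)=mb_i\,(\la,\alpha_i)\qquad\text{for }\la=m\la_i .
\end{equation}
The values of $b_i$ are read from the plates in \cite{Bou}:
\begin{equation}\label{eq:b}
\begin{array}{ll@{\qquad}ll}
A_n:&\min(i,n+1-i)&E_6:&2,4,6,12,6,2\\
B_n,C_n:&2,4,\dots,2n-2,\ n&E_7:&4,7,12,24,15,8,3\\
D_n:&2,4,\dots,2n-4,\ \lfloor\frac n2\rfloor,\lfloor\frac n2\rfloor&E_8:&8,16,28,60,40,24,12,4\\
G_2:&4,4&F_4:&4,12,12,4
\end{array}
\end{equation}
Recall that $\la\mapsto\la^*$ is the diagram involution for $A_n$, $E_6$ and $D_n$ with $n$ odd, and is the identity otherwise.

Before turning to the short pairs we record the examples.

\begin{lemma}\label{le:examples}
{\rm(i)} The entries of Table~\ref{tb:final} with $\g=\spl(V)$, $\so(V)$ or $\frsp(V)$ are generic pairs.

{\rm(ii)} For each of the following $(\h,\mu)$ there is exactly one generic pair, namely the symmetric pair whose $\g$ is written below it:
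\[
\begin{array}{ccccccc}
(\so_n,k^n)_{n\geq5}&(C_n,\la_2)&(F_4,\la_4)&(B_4,\la_4)&(C_4,\la_4)&(A_7,\la_4)&(D_8,\la_8)\\
\so_{n+1}&\spl_{2n}&E_6&F_4&E_6&E_7&E_8
\end{array}
\]
\end{lemma}

\begin{proof}
(i) In each entry $V=V(\la)$ with $\la=m\la_i$, and $V$ carries the required form. The modules $\spl(V)\subset V\otimes V^*$, $\so(V)\cong\wedge^2V$ and $\frsp(V)\cong S^2V$ contain $V(\mu)$ for $\mu=\la+\la^*$, $2\la-\alpha_i$ and $2\la$ respectively, and $\mu\ne\theta$. Weyl's formula gives the value of $\dim V(\mu)$ in the last column, which equals $\dim\g-\dim\h$.

(ii) These symmetric pairs exist and have the stated isotropy modules \cite[Chapter X]{Hel}. In the first case $\wedge^2\m\cong\h$. In the others $\mu=\la_i$, and $\wedge^2\m\cong\h\oplus V(2\la_i-\alpha_i)$ by (i). So $\wedge^2\m$ contains $\h$ once and does not contain $\m$. Hence the bracket on $\m$ takes values in $\h$ and is determined up to a scalar. The scalar is nonzero since $\g$ is simple, and it is absorbed by rescaling $\m$.
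\end{proof}

\begin{lemma}\label{le:short}
The short pairs are $(\so_{n+1},\so_n)$ for $n\geq5$, $(\spl_{2n},\frsp_{2n})$ for $n\geq3$, $(\so_7,G_2)$, $(F_4,B_4)$ and $(E_6,F_4)$, with their standard embeddings.
\end{lemma}

\begin{proof}
For a short pair, $0<(\theta-\mu,\theta-\mu)\leq2-(\mu,\theta)$. So the positive integer $(\mu,\theta)$ equals $1$. It follows that $\mu=\la_i$ is fundamental and that $b_i(\alpha_i,\alpha_i)/4=(\mu,\mu)\leq1$. By \eqref{eq:b}, the self-dual solutions are the natural modules of $\so_n$ ($n\geq5$) and $\frsp_{2n}$ ($n\geq1$), together with
\[
(C_n,\la_2),\quad(F_4,\la_4),\quad(B_4,\la_4),\quad(B_3,\la_3),\quad(G_2,\la_1).
\]
The natural module of $\frsp_{2n}$ is not orthogonal. The case $(B_3,\la_3)$ would give $\dim\g=29$, which is not the dimension of a simple Lie algebra. In the case $(G_2,\la_1)$ we get $\dim\g=21$, so $\g$ is $\so_7$ or $\frsp_6$. The only nontrivial $G_2$-module of dimension at most $7$ is $V(\la_1)$, so $\g=\so(V(\la_1))$. The remaining cases are covered by Lemma~\ref{le:examples}(ii).
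\end{proof}

The next lemma extracts one matrix entry from \eqref{eq:casimir}. Let $\g$ be $\spl(V)$, $\frsp(V)$, or $\so(V)$ with $\dim V\geq5$. Then $(x|y)=\varepsilon\tr(xy)$, where $\varepsilon=\frac12$ for $\so(V)$ and $\varepsilon=1$ otherwise. For a weight $\nu$ of the $\h$-module $V$, let $\pi_\nu\in\End(V)$ be the projection onto $V_\nu$ along the other weight spaces.

\begin{lemma}\label{le:entry}
If such a pair is long, then $V=V(\la)$ is an irreducible $\h$-module. Put $p(\nu)=(\la,\la-\nu)$ if $\la-\nu$ is a root, and $p(\nu)=0$ otherwise. If $\nu,\nu'\neq\la$ are weights of multiplicity one and $\pi_\nu-\pi_{\nu'}\in\g$, then
\begin{equation}\label{eq:entry}
p(\nu)-p(\nu')=\varepsilon\,(\la,\nu-\nu').
\end{equation}
\end{lemma}

\begin{proof}
Suppose $W$ is a proper irreducible submodule of $V$. By maximality, $\h$ is the stabilizer of $W$ in $\g$. If $\g=\spl(V)$ or $W$ is totally isotropic, this stabilizer is a proper parabolic subalgebra, which is not simple. Otherwise $W$ is nondegenerate, and the stabilizer is $\so(W)\oplus\so(W^\perp)$ or $\frsp(W)\oplus\frsp(W^\perp)$. This is simple only for the short pairs $(\so_{n+1},\so_n)$. So $V$ is irreducible.

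Let $u$ be a highest weight vector. In $\End(V)$ we have $Cx=2c(\la)x-2\sum x_axx^a$. Thus, if $x\in\g$ and $xu=0$, then \eqref{eq:CP} and \eqref{eq:casimir} give
\[
\sum_a x_axx^au=\varepsilon\sum_a\tr(x_ax)\,x^au .
\]
Choose the dual bases to consist of elements of $\frt$ and of root vectors $e_\gamma$ with $(e_\gamma,e_{-\gamma})=1$. Since $e_\gamma e_{-\gamma}u=(\la,\gamma)u$ for $\gamma>0$, we get $\sum x_a\pi_\nu x^au=p(\nu)u$. Only the elements of $\frt$ contribute to $\sum\tr(x_a\pi_\nu)x^au$, and this sum equals $(\la,\nu)u$. Now take $x=\pi_\nu-\pi_{\nu'}$.
\end{proof}

We shall always apply \eqref{eq:entry} with $\nu=\la-\alpha$, where $\alpha$ is a simple root with $(\la,\alpha)>0$. This weight has multiplicity one, and $p(\nu)=(\la,\alpha)$.

\begin{lemma}\label{le:one}
If $\la$ is a dominant weight and $(\la,\la)<2(\la,\alpha_i)$, then $\la$ is a multiple of $\la_i$.
\end{lemma}

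\begin{proof}
Suppose $(\la,\alpha')>0$ for a simple root $\alpha'\neq\alpha_i$. Let $\alpha'=\gamma_0,\dots,\gamma_r=\alpha_i$ be the path joining them in the Dynkin diagram, and let $\gamma=\sum\gamma_l$. As $2(\gamma_{l-1},\gamma_l)\leq-(\gamma_l,\gamma_l)$, we have $(\gamma,\gamma)\leq(\alpha',\alpha')\leq2(\la,\alpha')$. Then $(\la-\gamma,\la-\gamma)\leq(\la,\la)-2(\la,\alpha_i)<0$, which is absurd.
\end{proof}

An irreducible linear Lie algebra is determined up to conjugacy by its highest weight, and its invariant form, if any, is unique up to a scalar. So in the next three sections it suffices to find $(\h,\la)$.

\section{Special linear case}

For a Jordan triple system $J$, let $\cL(J)$ be the span of the maps $\{xy\,\cdot\,\}$. We need four such systems: the symmetric matrices $\cH_n(k)$, the skew-symmetric matrices $\mathcal A_n(k)$, the $1\times2$ matrices $\mathcal M_{1,2}(\cO)$ over the octonions, and the Albert algebra $\cH_3(\cO)$. As modules for $[\cL(J),\cL(J)]$ they are $(A_{n-1},2\la_1)$, $(A_{n-1},\la_2)$, $(D_5,\la_5)$ and $(E_6,\la_1)$ respectively; see \cite{Loos}.

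\begin{theorem}\label{th:sl}
An irreducible LY-algebra $\m$ of generic type with $\g(\m)=\spl(V)$ is one of the following:
\begin{itemize}
\item[(i)] the Lie triple system, with $[a,b,c]=[[a,b],c]$, of the traceless symmetric elements of $\End(V)$ for an orthogonal involution ($\dim V\geq5$) or a symplectic involution ($\dim V\geq4$);
\item[(ii)] the orthogonal complement of $[\cL(J),\cL(J)]$ in $\spl(J)$, where $J$ is $\cH_n(k)$ ($n\geq2$), $\mathcal A_n(k)$ ($n\geq5$), $\mathcal M_{1,2}(\cO)$ or $\cH_3(\cO)$.
\end{itemize}
\end{theorem}

\begin{proof}
The short pairs give the symplectic case of (i), since $(\so_6,\so_5)\cong(\spl_4,\frsp_4)$. Let the pair be long. All weights of $\g$ are $\leq\la+\la^*$, and $\mu\not\leq\theta$, so $\la+\la^*$ is not a root. Apply \eqref{eq:entry} to $\nu=\la-\alpha$ and the lowest weight $\nu'=-\la^*$. As $p(\nu')=0$, we obtain
\[
(\la,\la+\la^*)=2(\la,\alpha).
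\]
Since $(\la,\la^*)>0$, Lemma~\ref{le:one} gives $\la=m\la_i$, and \eqref{eq:mb} gives $mb_i=2$. By \eqref{eq:b}, either $V$ is the natural module of $\so_n$ ($n\geq5$) or $\frsp_{2n}$ ($n\geq2$), which is (i), or $(\h,\la)$ is one of
\[
(A_{n-1},2\la_1)_{n\geq2},\quad(A_{n-1},\la_2)_{n\geq5},\quad(D_5,\la_5),\quad(E_6,\la_1),
\]
which is (ii).
\end{proof}

\section{Orthogonal case}

Let $\cQ$ be the quaternion algebra, and let a subscript $0$ denote the elements of trace zero. The Lie triple systems $\cH_n(k)_0$, $\cH_n(\cQ)_0$ and $\cH_3(\cO)_0$ are the odd parts of the symmetric pairs $(\spl_n,\so_n)$, $(\spl_{2n},\frsp_{2n})$ and $(E_6,F_4)$; see \cite{Jac}. For $a,b\in\cO$, let $D_{a,b}$ be the derivation $c\mapsto[[a,b],c]-3((ab)c-a(bc))$.

\begin{theorem}\label{th:so}
An irreducible LY-algebra $\m$ of generic type with $\g(\m)=\so(V)$, $\dim V\geq5$, is one of the following:
\begin{itemize}
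\item[(i)] the Lie triple system $k^n$, $n\geq5$, with $[u,v,w]=b(u,w)v-b(v,w)u$ for a nondegenerate symmetric bilinear form $b$;
\item[(ii)] the space $\cO_0$, with $a\cdot b=[a,b]$ and $[a,b,c]=2D_{a,b}(c)$;
\item[(iii)] the orthogonal complement of $\Der T$ in $\so(T)$, where the Lie triple system $T$ is
\begin{itemize}
\item[(a)] a simple Lie algebra not of type $A$,
\item[(b)] $\cH_n(k)_0$ ($n=3$ or $n\geq5$), $\cH_n(\cQ)_0$ ($n\geq3$) or $\cH_3(\cO)_0$, or
\item[(c)] the odd part of $(F_4,B_4)$, $(E_6,C_4)$, $(E_7,A_7)$ or $(E_8,D_8)$.
\end{itemize}
\end{itemize}
\end{theorem}

\begin{proof}
The short pairs $(\so_{n+1},\so_n)$ give (i). For $(\so_7,G_2)$ we have $\so(\cO_0)=\Der\cO\oplus\ad\cO_0$ and $[\ad a,\ad b]=2D_{a,b}-\ad[a,b]$ (see \cite[Chapter III, \S8]{Sch}). The identification $a\mapsto-\ad a$ then gives (ii).

Let the pair be long. For each simple root $\alpha$ with $(\la,\alpha)>0$, the vector $u\wedge e_{-\alpha}u$ is a highest weight vector in $\wedge^2V\cong\g$, so $2\la-\alpha\in\{\theta,\mu\}$. Every weight of $\wedge^2V$ is $\leq2\la-\alpha$ for some such $\alpha$. Since $\mu\not\leq\theta$, we can choose $\alpha$ with $2\la-\alpha=\mu$, and this is not a root. Applying \eqref{eq:entry} to $\nu=\la-\alpha$ and $\nu'=-\nu$, we obtain
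\[
(\la,\la)=2(\la,\alpha).
\]
If a second simple root $\alpha'$ had $(\la,\alpha')>0$, then $(\la,\theta)\geq2$ and $2\la-\alpha'=\theta$. This is impossible, as it gives $2(\la,\theta)=2+(\alpha',\theta)\leq3$. Hence $\la=m\la_i$, and $mb_i=4$ by \eqref{eq:mb}. By \eqref{eq:b}, the self-dual solutions are:
\begin{itemize}
\item the highest root, when $\h$ is not of type $A$, which gives (a);
\item $(A_1,4\la_1)$, $(A_3,2\la_2)$, $(B_n,2\la_1)$, $(D_n,2\la_1)$, $(C_n,\la_2)$ and $(F_4,\la_4)$, which give (b);
\item $(B_4,\la_4)$, $(C_4,\la_4)$, $(A_7,\la_4)$ and $(D_8,\la_8)$, which give (c);
\item $(G_2,\la_1)$, already found in (ii).\qedhere
\end{itemize}
\end{proof}

\begin{remark}
The ternary product in (ii) is the one obtained in the proof of \cite[Theorem 3.3]{BEM11}. In the statement of that theorem (arXiv version) the associator term is printed with the opposite sign.
\end{remark}

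\section{Symplectic case}

Let $\cT_J=k\oplus J\oplus J\oplus k$ be the symplectic triple system of the cubic Jordan algebra $J=k$, $\cH_3(k)$, $\cH_3(k\times k)$, $\cH_3(\cQ)$ or $\cH_3(\cO)$. As modules for their inner derivation algebras these systems are, in the same order (see \cite[Section 2]{Eld}),
\begin{equation}\label{eq:five}
(A_1,3\la_1),\quad(C_3,\la_3),\quad(A_5,\la_3),\quad(D_6,\la_6),\quad(E_7,\la_7).
\end{equation}

\begin{theorem}\label{th:sp}
An irreducible LY-algebra $\m$ of generic type with $\g(\m)=\frsp(V)$ is the orthogonal complement of the inner derivation algebra of $\cT_J$ in $\frsp(\cT_J)$, for one of these five algebras $J$.
\end{theorem}

\begin{proof}
The pair is long by Lemma~\ref{le:short}. Apply \eqref{eq:entry} to $\nu=\la-\alpha$ and $\nu'=-\nu$, noting that $\nu'\neq\la$ because $\dim V>2$. Since $p(\nu')$ is $0$ or $2(\la,\la)-(\la,\alpha)$, we obtain
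\[
2(\la,\la)=3(\la,\alpha)\qquad\text{or}\qquad(\la,\la)=(\la,\alpha).
\]
By Lemma~\ref{le:one} and \eqref{eq:mb}, $\la=m\la_i$ with $mb_i=3$ or $2$. The self-dual modules with $mb_i=2$ are the natural modules of orthogonal and symplectic Lie algebras. The former are not symplectic, and the latter would give $\h=\g$. The self-dual modules with $mb_i=3$ are those in \eqref{eq:five} and $(B_3,\la_3)$, which is orthogonal.
\end{proof}

\section{Exceptional case}

Let $d=\dim\h$, and let $h^\vee=\frac12c(\theta)$ and $h^\vee_\g$ be the dual Coxeter numbers of $\h$ and $\g$. The Killing form of $\g$ is $2h^\vee_\g(\,|\,)$, so $\tr C=2h^\vee_\g jd$. For a long pair, Lemma~\ref{le:casimir} and the trace of \eqref{eq:casimir} therefore give
\begin{equation}\label{eq:trace}
c(\mu)=2(h^\vee+j),\qquad\frac{jd}{j+h^\vee}=N:=\frac{\dim\g}{1+h^\vee_\g}.
\end{equation}
For $\g=G_2,F_4,E_6,E_7,E_8$ we have $N=\frac{14}5,\frac{26}5,6,7,8$.

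\begin{theorem}\label{th:exc}
An irreducible LY-algebra $\m$ of generic type with exceptional $\g(\m)$ is one of the following:
\begin{itemize}
\item[(i)] the Lie triple system of one of the symmetric pairs $(F_4,B_4)$, $(E_6,F_4)$, $(E_6,C_4)$, $(E_7,A_7)$, $(E_8,D_8)$;
\item[(ii)] the complement $\h^\perp$ for a pair $(G_2,A_1)$, $(E_6,G_2)$ or $(E_7,A_2)$. As an $\h$-module it is $V(10\la_1)$, $V(\la_1+\la_2)$ or $V(4\la_1+4\la_2)$ respectively.
\end{itemize}
\end{theorem}

\begin{proof}
The short pairs are $(F_4,B_4)$ and $(E_6,F_4)$, so assume that \eqref{eq:trace} holds.

Suppose $j=1$, so that $d/(1+h^\vee)=N$. The left side equals $n$ for $A_n$, $D_n$ and $E_n$, $n+\frac12$ for $B_n$, $2n-3+\frac6{n+2}$ for $C_n$, $\frac{26}5$ for $F_4$ and $\frac{14}5$ for $G_2$. As $\h\neq\g$, the pair is $(E_6,C_4)$, $(E_n,A_n)$ or $(E_n,D_n)$.

Suppose $j\geq2$. Then $d=N(1+h^\vee/j)\leq8+4h^\vee$, which leaves ten algebras:
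\[
\begin{array}{c|cccccccccc}
\h&A_1&A_2&A_3&A_4&B_2&B_3&B_4&C_3&D_4&G_2\\ \hline
h^\vee&2&3&4&5&3&5&7&4&6&4\\
d&3&8&15&24&10&21&36&21&28&14
\end{array}
\]
The number $j=Nh^\vee/(d-N)$ is an integer $\geq2$ only in the first eleven rows of Table~\ref{tb:cand}.

\begin{table}[ht]
\caption{Solutions of \eqref{eq:trace}}\label{tb:cand}
{\small
\begin{tabular}{llccll}
\hline
$\h$&$\g$&$j$&$c(\mu)$&$\dim\g-d$&self-dual $\mu$ with this $c(\mu)$ ($\dim V(\mu)$)\\ \hline
$A_1$&$G_2$&28&60&\textbf{11}&$10\la_1$ (\textbf{11})\\
$A_2$&$E_6$&9&24&70&none\\
$A_2$&$E_7$&21&48&\textbf{125}&$4\la_1+4\la_2$ (\textbf{125})\\
$B_2$&$E_7$&7&20&123&$2\la_1+2\la_2$ (81)\\
$B_2$&$E_8$&12&30&238&$3\la_1+2\la_2$ (154), $6\la_2$ (84)\\
$G_2$&$E_6$&3&14&\textbf{64}&$\la_1+\la_2$ (\textbf{64})\\
$G_2$&$E_7$&4&16&119&$3\la_1$ (77)\\
$B_3$&$E_6$&2&14&57&$2\la_1$ (27)\\
$C_3$&$E_7$&2&12&112&$\la_1+\la_3$ (70)\\
$D_4$&$E_7$&2&16&105&$2\la_1$ (35)\\
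$B_4$&$E_8$&2&18&212&$2\la_1$ (44), $\la_3$ (84), $\la_1+\la_4$ (128)\\
$C_4$&$E_6$&1&12&\textbf{42}&$\la_4$ (\textbf{42})\\
$A_n$&$E_n$&1&$2n+4$&30, \textbf{70}, 168&only for $n=7$: $\la_4$ (\textbf{70})\\
$D_n$&$E_n$&1&$4n-2$&12, 42, \textbf{128}&only for $n=8$: $\la_8$ (\textbf{128})\\ \hline
\end{tabular}}
\end{table}

The last column is found from the explicit form of $c$. In the usual coordinates,
\[
c(\nu)=\kappa\sum_i\nu_i(\nu_i+r-2i),
\]
where $r=n+2$, $2n+1$, $2n+2$, $2n$ for $A_n$ (with $\sum\nu_i=0$), $B_n$, $C_n$, $D_n$, and where $\kappa=\frac12$ for $C_n$ and $\kappa=1$ otherwise. For $G_2$,
\[
c(a\la_1+b\la_2)=\tfrac23(a^2+3ab+3b^2+5a+9b).
\]
As $c$ increases strictly when a fundamental weight is added, only a few weights have to be tried in each row.

The dimensions agree in six cases. Three of them are those in (ii). The other three are the remaining pairs in (i), by Lemma~\ref{le:examples}(ii).
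\end{proof}

\section{Appendix}

The following result is due to Dynkin \cite{Dyn}; see \cite{Tes} for an explicit construction of $G_2$ inside $E_6$. Like that construction, the proof below writes down Chevalley generators.

We use these facts from \cite{Kos}. A subalgebra $\frs\cong\spl_2$ of a reductive Lie algebra $\mathfrak l$ is principal if and only if the number of irreducible $\frs$-summands of $\mathfrak l$ is the rank of $\mathfrak l$. All principal triples are conjugate. The nontrivial summands for a principal $\frs$ are the modules $V(2r)$, of dimension $2r+1$, where $r$ runs over the exponents of $[\mathfrak l,\mathfrak l]$.

\begin{proposition}\label{pr:three}
Up to isomorphism, there is exactly one generic pair of each of the types $(G_2,A_1)$, $(E_7,A_2)$ and $(E_6,G_2)$.
\end{proposition}

\begin{proof}
The first case is immediate, since $G_2$ has exponents $1$ and $5$. In the other two cases, let $e,h,f$ and $e',h',f'$ be Chevalley generators of $\h$ for the simple roots $\alpha$ and $\alpha'$, with $\alpha$ long. Let $\frs=\langle e,h,f\rangle$, and define $t\in\frt$ by $\alpha(t)=0$, $\alpha'(t)=1$. Then
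\begin{equation}\label{eq:hprime}
h'=\tfrac32t-\tfrac12h\quad\text{for }A_2,\qquad h'=\tfrac12t-\tfrac32h\quad\text{for }G_2 .
\end{equation}
Let $\g_r$ be the eigenspaces of $\ad t$. Choose simple roots $\beta_i$ of $\g$, with fundamental weights $\omega_i$, so that $t$ is dominant. We identify the Cartan subalgebra of $\g$ with its dual by $(\,|\,)$.

\smallskip
\emph{The element $t$ and the subalgebra $\frs$.} We know that $\m$ is $V(4\rho)$ or $V(\rho)$ respectively. The character of $V(m\rho)$ is
\[
\prod_{\gamma>0}\bigl(e^{m\gamma/2}+e^{(m-2)\gamma/2}+\dots+e^{-m\gamma/2}\bigr).
\]
So the weights $0,\alpha,2\alpha,\dots$ have multiplicities $5,4,3,2,1$, respectively $4,2$, in $\m$. As an $\frs$-module, $\g_0$ is therefore
\[
2V(0)\oplus2V(2)\oplus V(4)\oplus V(6)\oplus V(8),\qquad\text{respectively}\qquad3V(0)\oplus3V(2).
\]
Thus $\frs$ is principal in $\g_0$, and $[\g_0,\g_0]$ has type $A_4+A_1$, respectively $3A_1$. Moreover, the highest root of $\g$ takes the value $\mu(t)=4$, respectively $5$, on $t$.

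In $E_6$ these conditions force $t=\omega_1+\omega_4+\omega_6$. In $E_7$ they leave $\omega_2+\omega_6$, $\omega_3+\omega_7$ and $\omega_5+\omega_7$, of squared lengths $\frac{27}2$, $\frac{23}2$ and $14$. Since $(t|t)=21\cdot\frac23$, we get $t=\omega_5+\omega_7$. After conjugation, $e,h,f$ is the standard principal triple of $\g_0$, with $e=\sum_{\beta_r(t)=0}e_{\beta_r}$.

\smallskip
\emph{The remaining generators.} Now fix these $t$ and $\frs$, and define $h'$ by \eqref{eq:hprime}. We must find all $e'\in\g_1$ and $f'\in\g_{-1}$ which are a lowest and a highest weight vector of $\frs$-submodules $V(1)$ and satisfy $[e',f']=h'$.

Any solution gives a generic pair. Indeed, the Chevalley relations hold, and the Serre relations follow from finite dimensionality. The highest root vector of $\g$ is killed by $e$ and $e'$, and $h$ and $h'$ act on it by $4,4$ in $E_7$ and by $1,1$ in $E_6$. So it generates a module of dimension $125=133-8$, respectively $64=78-14$.

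Let $I=\{i:\beta_i(t)=1\}$. The element $[e',f']$ has weight zero and lies in the summands $V(0)$ and $V(2)$ of $\g_0$. So it belongs to the space $Z$ spanned by the $\omega_i$, $i\in I$, and the components of $h$ in the simple ideals of $\g_0$. The form is nondegenerate on $Z$ and $h'\in Z$, so our equation is equivalent to
\begin{equation}\label{eq:Z}
([z,e']\,|\,f')=(z|h')\qquad\text{for all }z\in Z .
\end{equation}
Write $\g_1=\bigoplus_{i\in I}U_i$, where $U_i$ is the irreducible $\g_0$-module of lowest weight $\beta_i$. Decompose $e'=\sum e_i'$ and $f'=\sum f_i'$ accordingly, and put $a_i=(e_i'|f_i')$. For $z=\omega_i$, equation \eqref{eq:Z} says that $a_i=(\omega_i|h')$. The torus with Lie algebra $\langle\omega_i:i\in I\rangle$ fixes $\frs$ and $t$ and rescales the $e_i'$ independently.

\smallskip
\emph{The case $E_7$.} Here $a_5=15$ and $a_7=6$. Each of
\[
U_5=\wedge^2k^5\otimes k^2=(V(6)\oplus V(2))\otimes V(1)\qquad\text{and}\qquad U_7=V(1)
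\]
contains $V(1)$ once, so $e'$ and $f'$ are determined up to the torus. It remains to check \eqref{eq:Z} for $z=h$ and $z=\beta_6$. Since $(h|h)=42$, the first equation is $-a_5-a_7=-21$, which holds.

For the second, take weight vectors $w_0$ and $w_{-2}=fw_0$ in $V(2)$, and $y_1$ and $y_{-1}=fy_1$ in $V(1)$, with $e_5'=w_0\otimes y_{-1}-w_{-2}\otimes y_1$. Then
\[
3[\beta_6,e_5']-e_5'=-2e(w_{-2}\otimes y_{-1}),
\]
which is orthogonal to $f'$ because $[e,f']=0$. So the second equation is $\frac13a_5-a_7=-1$, which also holds.

\smallskip
\emph{The case $E_6$.} Here $a_1=a_6=2$ and $a_4=5$, and $e_1'$, $e_6'$ are root vectors for $\beta_1$, $\beta_6$. For $r\in\{2,3,5\}$ let $v_r=[e_{\beta_r},e_{\beta_4}]$, and let $v_r^*$ be the opposite root vector with $(v_r|v_r^*)=1$. Then $e_4'=\sum p_rv_r$ and $f_4'=\sum q_rv_r^*$, and the conditions $[f,e_4']=[e,f_4']=0$ mean that $\sum p_r=\sum q_r=0$. For $z=\beta_2,\beta_3,\beta_5$, equation \eqref{eq:Z} reads
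\[
2p_2q_2-a_4=2p_3q_3-a_4-a_1=2p_5q_5-a_4-a_6=-3 .
\]
So $p_2q_2=1$ and $p_3q_3=p_5q_5=2$, in agreement with $a_4=\sum p_rq_r=5$. Using the torus we may assume $p_2=1$, and then $p_3+p_5=-1$ and $p_3p_5=2$. There are two solutions, and the diagram automorphism of $E_6$ interchanges them.
\end{proof}

\section{Epilogue}

Table~\ref{tb:final} gathers the pairs found above. Its first block consists of the short pairs. In the next three blocks $V=V(\la)$ is irreducible, and $\mu$ is as in the proof of Lemma~\ref{le:examples}(i).

\begin{proof}[Proof of Theorem~\ref{th:main}]
Every generic pair appears in the table, by Theorems \ref{th:sl}, \ref{th:so}, \ref{th:sp} and \ref{th:exc}. Each entry occurs, and determines the pair up to isomorphism, by Lemmas \ref{le:examples} and \ref{le:short} and Proposition~\ref{pr:three}.

The LY-algebra determines the types of $\g$ and $\h$, and no two entries have the same pair of types. The same observation shows that the items within each of the four theorems are pairwise nonisomorphic. The theorems overlap only through $\so_6\cong\spl_4$ and $\so_5\cong\frsp_4$. These isomorphisms identify $(\so_6,\so_5)$ with $(\spl_4,\frsp_4)$, and the pair attached to $\cH_3(k)_0$ with the one attached to $\cT_k$. Each of these two pairs is listed once.
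\end{proof}

\begin{table}[ht]
\caption{Irreducible LY-algebras of generic type}\label{tb:final}
{\small\renewcommand{\arraystretch}{1.15}
\begin{tabular}{llll}
\hline
$\g$&$\h$&module&$\dim\m$\\ \hline
$\so_{n+1}$&$\so_n$, $n\geq5$&$\m=k^n$&$n$\\
$\spl_{2n}$&$\frsp_{2n}$, $n\geq3$&$\m=V(\la_2)$&$2n^2-n-1$\\
$\so_7$&$G_2$&$\m=V(\la_1)$&7\\
$F_4$&$B_4$&$\m=V(\la_4)$&16\\
$E_6$&$F_4$&$\m=V(\la_4)$&26\\ \hline
$\spl(V)$&$\so_n$, $n\geq5$&$V=k^n$&$(n-1)(n+2)/2$\\
&$\spl_n$, $n\geq2$&$V=\cH_n(k)$&$n^2(n-1)(n+3)/4$\\
&$\spl_n$, $n\geq5$&$V=\mathcal A_n(k)$&$n^2(n+1)(n-3)/4$\\
&$D_5$&$V=V(\la_5)$, $\dim V=16$&210\\
&$E_6$&$V=V(\la_1)$, $\dim V=27$&650\\ \hline
$\so(V)$&not of type $A$&$V=\h$, $\dim V=d$&$d(d-3)/2$\\
&$\so_n$, $n\geq5$&$V=\cH_n(k)_0$&$(n^2-1)(n-2)(n+4)/8$\\
&$\frsp_{2n}$, $n\geq3$&$V=\cH_n(\cQ)_0$&$(4n^2-1)(n-2)(n+1)/2$\\
&$F_4$&$V=V(\la_4)$, $\dim V=26$&273\\
&$B_4$&$V=V(\la_4)$, $\dim V=16$&84\\
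&$C_4$&$V=V(\la_4)$, $\dim V=42$&825\\
&$A_7$&$V=V(\la_4)$, $\dim V=70$&2352\\
&$D_8$&$V=V(\la_8)$, $\dim V=128$&8008\\ \hline
$\frsp(V)$&$A_1$&$V=V(3\la_1)$, $\dim V=4$&7\\
&$C_3$&$V=V(\la_3)$, $\dim V=14$&84\\
&$A_5$&$V=V(\la_3)$, $\dim V=20$&175\\
&$D_6$&$V=V(\la_6)$, $\dim V=32$&462\\
&$E_7$&$V=V(\la_7)$, $\dim V=56$&1463\\ \hline
$E_6$&$C_4$&$\m=V(\la_4)$&42\\
$E_7$&$A_7$&$\m=V(\la_4)$&70\\
$E_8$&$D_8$&$\m=V(\la_8)$&128\\
$G_2$&$A_1$&$\m=V(10\la_1)$&11\\
$E_6$&$G_2$&$\m=V(\la_1+\la_2)$&64\\
$E_7$&$A_2$&$\m=V(4\la_1+4\la_2)$&125\\ \hline
\end{tabular}}
\end{table}

\clearpage

\end{document}
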